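# Oscillation outside a set of codimension two in 2-cooperative systems, without irreducibility

Claude

*Autonomous unpublished manuscript*

**Abstract.** Katz, Giordano and Margaliot considered a $C^2$ strongly 2-cooperative system whose unique equilibrium $e$ has at least two unstable eigenvalues. They proved that the solutions starting in a cone with vertex $e$ converge to periodic orbits. We prove this for all initial points outside a Lipschitz graph of codimension at least two, and we find the optimal codimension when $e$ is hyperbolic. In their class of systems one unstable eigenvalue suffices. With two, strong cooperativity can be dropped altogether, and the vector field need only be Lipschitz away from $e$. We also treat arbitrarily many equilibria. The main tool is a Poincaré–Bendixson theorem for Lipschitz cyclic systems with no strict monotonicity or irreducibility assumption.

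## 1. Introduction

### Setting

Let $n\ge3$. Extend the indices of vectors in $\mathbb R^n$ to $\mathbb Z$ by $z_{i+n}=-z_i$. We study $\dot x=f(x)$ on a closed set $X\subset\mathbb R^n$, assuming that for some $K>0$, all $i$ and all $x,y\in X$,

$$f_i(x)-f_i(y)\le\rho_i(x-y),\qquad \rho_i(z)=K\big(z_{i-1}^++|z_i|+z_{i+1}^+\big),\tag{H}$$

where $u^+=\max(u,0)$. On $\mathbb R^n$, this says that $f_i=f_i(x_{i-1},x_i,x_{i+1})$ is Lipschitz and nondecreasing in its first and third arguments. Every $C^1$ 2-cooperative field in the sense of [WM, KGM] satisfies (H) on compact convex sets. Saturations and dead zones are allowed.

For $z\ne0$, let $s^-(z)$ and $s^+(z)$ be the least and greatest numbers of sign changes in $(z_1,\dots,z_n)$ over all assignments of signs to the zero entries. Periodic orbits are always nonconstant. An eigenvalue is *unstable* if its real part is positive. For compact, forward invariant $X$, put

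$$N=\{\xi\in X:\ \omega(\xi)\text{ is not a periodic orbit}\}.$$

### Previous results

The main theorem of [KGM] concerns a $C^2$ strongly 2-cooperative system on a bounded, open, convex, forward invariant set $\Omega$. If its unique equilibrium $e$ has at least two unstable eigenvalues, then $\xi\notin N$ whenever $\xi\in\Omega\setminus\{e\}$ and $s^-(\xi-e)\le1$. The last step of that proof uses the absence of equilibria on $\partial\Omega$, and we read uniqueness in this way.

More is known elsewhere.

* Mallet-Paret and Smith [MS] proved the Poincaré–Bendixson theorem for $C^1$ unidirectional rings with strictly signed couplings. For negative feedback and a unique equilibrium with $\det(-Df(e))>0$, they showed that solutions converge to $e$ or to a periodic orbit. For such rings, see also [GM] on periodic orbits with prescribed numbers of sign changes, and [Gu] on almost everywhere convergence.
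* Bidirectional Poincaré–Bendixson theorems appear in [El, MSe, WM]. Recent work gives generic Morse–Smale dynamics [CZ] and planar embeddings of the components of the Birkhoff centre [CZZ].
* For smooth flows strongly monotone with respect to a cone of rank two, there are generic [FWW] and almost sure [WYZ] Poincaré–Bendixson theorems.

All of these assume strict coupling, irreducibility or a form of strong monotonicity. The classical exception is dimension three, where Hirsch's theory of $C^1$ competitive systems needs no irreducibility [Sm, Ch. 3].

### Results

**Theorem A.** *Let $X$ be compact, convex and forward invariant, and assume (H). Suppose that $X$ contains exactly one equilibrium $e$, that $e\in\operatorname{int}X$, and that $f$ is $C^1$ near $e$. Let $A=Df(e)$ have $m$ unstable eigenvalues, counted with multiplicity. Put*

$$k=2\lceil m/2\rceil\ \text{ if $A$ is irreducible},\qquad k=2\lfloor m/2\rfloor\ \text{ otherwise}.$$

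*(a) Distinct $\xi,\xi'\in N$ satisfy $s^+(\xi-\xi')\ge k$. If $A$ is irreducible, they satisfy $s^-(\xi-\xi')\ge k$.*

*(b) In suitable orthonormal coordinates, $N$ lies in the graph of a Lipschitz map $\mathbb R^{n-k}\to\mathbb R^k$. The coordinates and the Lipschitz constant depend only on $n$ and $k$.*

*(c) Suppose $A$ is nonsingular, or is irreducible with $0$ an algebraically simple eigenvalue. Then every solution in $X$ converges to $e$ or to a periodic orbit.*

*(d) There are at least $k/2$ periodic orbits in $X$.*

The theorem of [KGM] follows from (a) with $X=\overline\Omega$ and $\xi'=e$, because strong 2-cooperativity makes $A$ irreducible (Section 8). In their class, $m\ge1$ already gives $k\ge2$. If $e$ is hyperbolic, then $k=m$ and $N$ contains the local stable manifold, of dimension $n-m$. So the dimension in (b) is optimal.

Uniqueness of the equilibrium can also be removed.

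**Theorem B.** *Let $X$ be compact and forward invariant, and assume (H). Suppose that the set $E$ of equilibria lies in $\operatorname{int}X$ and that $f$ is $C^1$ near $E$. Let $k\ge2$ be even. If every $Df(e)$, $e\in E$, is irreducible and has at least $k$ unstable eigenvalues, then $N$ lies in finitely many Lipschitz graphs of dimension $n-k$.*

Both theorems rest on the following one, which assumes nothing beyond (H).

**Theorem C.** *Assume (H), and let $x(t)$, $t\ge0$, be a bounded solution in $X$. Either $\omega(x)$ is a periodic orbit, or it contains no periodic orbit, its set $S$ of equilibria is nonempty, and*

$$\frac1t\int_0^t\operatorname{dist}(x(s),S)\,ds\longrightarrow0.\tag{1}$$

*In particular, a compact $\omega$-limit set without equilibria is a periodic orbit.*

To my knowledge, the removal of strictness and smoothness in Theorems A and C is new. Even for smooth strongly 2-cooperative systems, the works above do not give A(a), A(b) without a nondegeneracy assumption, the singular case of A(c), or Theorem B. We make no claim about uniqueness or stability of the periodic orbits.

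The main new idea is that an oscillating solution supplies the missing irreducibility itself (Lemma 3). A second ingredient is a growth estimate that needs only convergence in mean (Lemma 7). Comparing a solution with its time shifts in a planar projection is the method of [FM, MS, MSe]. Compound matrices are used as in [WM].

**Extension to $\mathbb R^n$.** Since $\rho_i$ is subadditive, McShane's formula $\inf_{y\in X}[f_i(y)+\rho_i(x-y)]$ extends $f_i$ to $\mathbb R^n$ and preserves (H). We use this extension throughout. Thus all solutions exist on $\mathbb R$, and two distinct solutions never agree at any time. The flow is denoted by $\varphi_t$.

## 2. Sign changes in linear systems

For $z\neq0$, let $V^\pm(z)$ be the least odd integer $\ge s^\pm(z)$. For even $k$, the conditions $V^\pm<k$ and $s^\pm<k$ are equivalent. The functions $s^-,V^-$ are lower semicontinuous, and $s^+,V^+$ are upper semicontinuous.

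Call $z$ *regular of level $\ell$* if $V^-(z)=V^+(z)=\ell$. This is an open condition. Put $\pi z=(z_1,z_2)$. If $\pi z=0$, then $s^+(z)\ge s^-(z)+2$. Hence

$$z\text{ regular}\ \Longrightarrow\ \pi z\ne0.\tag{2}$$

Let $B^{(k)}$ be the matrix of $k\times k$ minors of $B$. Matrix inequalities are entrywise. A *positive $k$-plane* is the range of an $n\times k$ matrix $C$ with $C^{(k)}>0$. The following facts are classical.

**Lemma 1.** *Let $1\le k\le n$ and $z\ne0$.*

*(i) $s^+(z)<k$ if and only if $z$ lies in a positive $k$-plane.*

*(ii) An invertible $B$ with $B^{(k)}\ge0$ preserves positive $k$-planes, the condition $s^+<k$, and the condition $s^-<k$. If $B^{(k)}>0$, then $s^-(z)<k$ implies $s^+(Bz)<k$.*

*Proof.* The "if" in (i) is a theorem of Gantmacher and Krein [GK, Ch. V].

Suppose $s^-(z)<k$. Split the indices into $k$ nonempty consecutive blocks on each of which $z$ has constant weak sign. Then $z$ is in the range of a matrix $C$ whose columns are nonzero, nonnegative and supported on these blocks. We have $0\ne C^{(k)}\ge0$. By Cauchy–Binet, $Bz$ lies in a positive $k$-plane whenever $B^{(k)}>0$.

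There are matrices $Q$ with all minors positive arbitrarily close to $I$, for example $(q^{(i-j)^2})$ with small $q>0$. Applying the preceding paragraph to $Q$ and $Q^{-1}z$ proves the "only if" in (i).

An invertible $B^{(k)}\ge0$ has no zero row or column. So $B$ preserves positive planes, and hence $s^+<k$. Also $(QB)^{(k)}>0$, and letting $Q\to I$ shows that $B$ preserves $s^-<k$. ∎

A system $\dot z=M(t)z$ is *admissible* if it has the form

$$\dot z_i=a_i(t)z_{i-1}+b_i(t)z_i+c_i(t)z_{i+1},\qquad a_i,c_i\ge0,\tag{3}$$

with bounded measurable coefficients that are $n$-periodic in $i$. Its *graph* on a time interval has vertex set $\mathbb Z/n$. It has the edge $i-1\to i$ unless $a_i=0$ a.e. on the interval, and the edge $i+1\to i$ unless $c_i=0$ a.e. there. The system is *connected at $+\infty$* if its graph on every $[t_0,\infty)$ is strongly connected. Connectedness at $-\infty$ is defined likewise.

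A *path system* consists of the equations (3) for $p\le i\le q$, with $a_p=c_q=0$.

**Lemma 2.** *(i) Along nonzero solutions of an admissible system, $V^+$ and $V^-$ are nonincreasing.*

*(ii) If the system is connected at $+\infty$, then for each $s$ there is $t>s$ with $V^+(z(t))\le V^-(z(s))$. If it is connected at $-\infty$, then for each $t$ there is such an $s<t$.*

*(iii) For a solution of a path system on a half-line, $z_p$ has constant weak sign near the infinite end.*

*Proof.* Let $\Phi(t,s)$ be the transition matrix. Then $\Phi^{(k)}$ is the transition matrix of the additive compound $M^{[k]}$, which is indexed by the $k$-subsets of $\mathbb Z/n$. An off-diagonal entry of $M^{[k]}$ vanishes unless it moves one element to a vacant neighbouring site. In that case it equals the corresponding $a_i$ or $c_i$, multiplied by $(-1)^k$ for a move between $n$ and $1$. So for even $k$ the off-diagonal entries are nonnegative. For large $c$, the Peano–Baker series gives

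$$\Phi(t,s)^{(k)}\ge e^{-c(t-s)}\Big(I+\int_s^t(M^{[k]}+cI)\Big)\ge0\qquad(t\ge s).\tag{4}$$

Lemma 1 now gives (i).

In a strongly connected graph, such moves take any $k$-set $J$ to any other $k$-set $J'$. Indeed, choose a simple directed path from $u\in J\setminus J'$ to $u'\in J'\setminus J$. Move the last element on the path to $u'$, the preceding one to the vacated site, and so on. This replaces $u$ by $u'$, and we can repeat.

By (4), $\Phi^{(k)}$ is therefore irreducible with positive diagonal over any interval whose graph is strongly connected. A product of $\binom nk$ such matrices is positive. Lemma 1 gives (ii).

For a path system, (4) holds for every $k$. So along a nonzero solution $s^-$ is nonincreasing, hence constant near the infinite end. There the sign of the first nonzero entry is locally constant, since a change of that sign at nearby times would add a sign change. This proves (iii). ∎

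Say that $z$ has *final level $\ell$* if $z(t)$ is regular of level $\ell$ for all large $t$. By Lemma 2, every nonzero solution of a system connected at $+\infty$ has a final level. We use two properties repeatedly.

**(L1)** Suppose $z$ has final level $\ell$, and $w\ne0$ is a limit of positive multiples of $z(t_j)$ with $t_j\to\infty$. Then $V^-(w)\le\ell\le V^+(w)$, by semicontinuity.

**(L2)** Let $z_\tau$ be solutions of admissible systems, depending continuously on $\tau$ in a compact set, all with final level $\ell$. Then there is $t_0$ such that $z_\tau(t)$ is regular for all $\tau$ and all $t\ge t_0$. Indeed, $V^-(z_\tau(t))\ge\ell$ always, and the open sets $\{\tau:V^+(z_\tau(t))\le\ell\}$ increase with $t$ and cover the parameter set.

## 3. Oscillation supplies irreducibility

A solution of $\dot x=f(x)$ *oscillates at $+\infty$* if none of its coordinates is monotone on a half-line $[t_0,\infty)$. Oscillation at $-\infty$ is defined likewise. A solution is *recurrent* if it is bounded on $\mathbb R$ and $x(0)$ belongs to both its $\alpha$- and $\omega$-limit sets.

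**Lemma 3.** *Let $x\ne y$ be solutions.*

*(i) Each of $\dot x$ and $x-y$ solves an admissible system.*

*(ii) These systems can be chosen so that both are connected at $+\infty$ if $x$ oscillates at $+\infty$, and likewise at $-\infty$. No assumption on $y$ is needed.*

*(iii) A nonconstant recurrent solution oscillates at both ends.*

*Proof.* (i) The function $v=\dot x=f(x)$ is locally Lipschitz. Applying (H) to $x(t+h)$ and $x(t)$ and letting $h\downarrow0$ gives

$$-\rho_i(-v)\le\dot v_i\le\rho_i(v)\quad\text{a.e.}\tag{5}$$

Thus $\dot v_i$ equals $\vartheta\rho_i(v)$ or $-\vartheta\rho_i(-v)$, with $\vartheta(t)\in[0,1]$ measurable. Both expressions have the form (3). If the term in $v_{i-1}$ or $v_{i+1}$ can be omitted from (5), it can be omitted from the resulting equation.

For $z=x-y$, fix $i$ and $t$. Write $g(u,w)=f_i(u,x_i,w)$, $x_\pm=x_{i\pm1}$ and $y_\pm=y_{i\pm1}$. Set

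$$a_i=\frac{[g(x_-,x_+)-g(y_-,x_+)]+[g(x_-,y_+)-g(y_-,y_+)]}{2(x_--y_-)},$$

$$c_i=\frac{[g(x_-,x_+)-g(x_-,y_+)]+[g(y_-,x_+)-g(y_-,y_+)]}{2(x_+-y_+)},\tag{6}$$

and $b_i=[g(y_-,y_+)-f_i(y)]/(x_i-y_i)$. Each coefficient is defined to be $1$ when its denominator vanishes. Then (3) holds. By monotonicity, $a_i=0$ implies that $x_-\ne y_-$ and that both brackets in $a_i$ vanish. The analogous statement holds for $c_i$.

(ii) Suppose the graph of one of the two systems on a half-line $J$ is not strongly connected. Then some nonempty proper set of vertices has no entering edge. A maximal arc $\{p,\dots,q\}$ of this set satisfies $a_p=c_q=0$ a.e. on $J$. We claim that $(v_p,\dots,v_q)$ solves a path system on $J$. By Lemma 2(iii), $x_p$ is then monotone near the infinite end of $J$, which proves (ii).

For the system solved by $v$, the claim is immediate. Consider the system (6), first with $p<q$. The identity

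$$f_p(x_{p-1},x_p,x_{p+1})=f_p(y_{p-1},x_p,x_{p+1})$$

holds a.e. on $J$, hence everywhere on $J$. For a.e. $t\in J$ we also have $x_{p-1}(t)\ne y_{p-1}(t)$. Fix such a $t$ and a number $u$ strictly between these two values. For $s$ near $t$, the number $u$ remains between $x_{p-1}(s)$ and $y_{p-1}(s)$. Monotonicity gives

$$v_p(s)=f_p(u,x_p(s),x_{p+1}(s)).$$

So (5) holds for $i=p$ without the term in $v_{p-1}$. In the same way, it holds for $i=q$ without the term in $v_{q+1}$.

If $p=q$, all four values of $g$ in (6) agree throughout $J$. So $g$ is constant on the rectangle spanned by the four arguments. This rectangle is nondegenerate for a.e. $t$. Near such a $t$ we can replace both neighbouring coordinates by constants, and both terms disappear from (5). This proves the claim.

(iii) If a coordinate $x_i$ of a recurrent solution is monotone near either end, recurrence makes it constant on $\mathbb R$. Then $v_i\equiv0$, so $(v_{i+1},\dots,v_{i+n-1})$ solves a path system. By Lemma 2(iii), $x_{i+1}$ is eventually monotone, hence also constant. By induction, $x$ is constant. ∎

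## 4. Proof of Theorem C

For a solution $x$, write $z_\tau(t)=x(t)-x(t+\tau)$.

**Lemma 4.** *A nonconstant recurrent solution is periodic. If $p$ is periodic, then $\pi p$ traces a Jordan curve once per minimal period, and $\pi\dot p\ne0$.*

*Proof.* If $p$ is periodic, then $\dot p$ and every nonzero $p-p(\cdot+\tau)$ have final levels, by Lemma 3. By periodicity they are regular at all times. Now (2) gives the second assertion.

Suppose $x$ is recurrent, nonconstant and not periodic. For $\tau\ne0$, the function $V^-(z_\tau(t))$ is nonincreasing. By recurrence and lower semicontinuity it never exceeds its limit at $+\infty$, so it is constant.

Let $y=\lim x(\cdot+\tau_j)$ be any solution in the orbit closure $Y$ of $x$, with $y\ne x$. By Lemma 3, $z=x-y$ has a final level $\ell$. Comparing at one large time shows that $V^-(z_{\tau_j})\equiv\ell$ for large $j$. Hence $V^-(z(s))\le\ell$ for all $s$. Lemma 2(ii) at $-\infty$ and Lemma 2(i) give

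$$V^+(z(t))\le\ell\le V^-(z(t))\quad\text{for all }t.$$

By (2), $x(t)$ is the only point of $Y$ with projection $\pi x(t)$.

Shift time so that $\dot x_1(0)\ne0$, which is possible by Lemma 3(iii). Let $\Sigma$ be a short vertical segment centred at $\pi x(0)$. By compactness, all points of $Y$ projecting to $\Sigma$ are close to $x(0)$. So the injective curve $\pi x$ always crosses $\Sigma$ transversally and in the same direction.

The usual Jordan curve argument, which uses only these two properties, shows that successive crossings move strictly monotonically along $\Sigma$. But by recurrence they accumulate at $\pi x(0)$, a contradiction. ∎

**Visits.** Let $\Gamma$ be an equilibrium or periodic orbit properly contained in $\omega(x)$, where $x$ is bounded for $t\ge0$. Write $d=\operatorname{dist}(\cdot,\Gamma)$. For every small $\delta>0$ there are times $s_j<t_j<s_j'$, with $s_j\to\infty$, such that

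$$d(x(t))\le\delta\ \text{ on }[s_j,s_j'],\qquad d(x(s_j))=d(x(s_j'))=\delta,\qquad d(x(t_j))\to0.$$

By Gronwall's inequality, $d(x(t))$ changes by at most a bounded factor in bounded time. So $t_j-s_j\to\infty$ and $s_j'-t_j\to\infty$.

A limit point of $x(s_j)$ gives an *entering solution* $y$ in $\omega(x)$, with $d(y(0))=\delta$ and $d(y(t))\le\delta$ for $t\ge0$. A limit point of $x(s_j')$ gives a *leaving solution*, with the same properties for $t\le0$.

The next lemma says that a solution cannot spiral in and then out.

**Lemma 5.** *For such visits, there is no $T>0$ for which all the following hold for large $j$.*

*(S1) On $[s_j,s_j']$ we have $\pi x(t)=\Psi(\theta(t),r(t))$, where $\Psi$ is $T$-periodic in $\theta$, $r$ is positive and continuous, and $3/4\le\dot\theta\le5/4$.*

*(S2) $r(t_j)\to0$, but $r\ge c$ within time $2T$ of either endpoint, with $c>0$ independent of $j$.*

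*(S3) The functions $z_\tau$, $\tau\in[T/2,3T/2]$, have a common final level.*

*Proof.* By (S3), (L2) and (2), $\pi x(t+\tau)\ne\pi x(t)$ for all these $\tau$ and all large $t$. On a late visit, write $r=R(\theta)$. The angle advances by $T$ in a time between $4T/5$ and $4T/3$. So $R(\theta+T)-R(\theta)$ never vanishes, and it has constant sign.

The finite sequence $R(\theta(t_j)+iT)$, over all integers $i$ for which it is defined, is therefore monotone. Its first and last terms are at least $c$. Hence $r(t_j)\ge c$, contradicting (S2). ∎

**Lemma 6.** *If $x$ is bounded for $t\geq0$ and $\omega(x)$ contains a periodic orbit $\Gamma$, then $\omega(x)=\Gamma$.*

*Proof.* Suppose not. Let $p$ parametrize $\Gamma$, with minimal period $T$. Every coordinate of $p$ is nonconstant, so $x$ oscillates at $+\infty$. Also $x$ is not periodic.

*Step 1: $\pi(\omega(x)\setminus\Gamma)$ misses $\pi\Gamma$, and so does $\pi x(t)$ for large $t$.*

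Let $\ell(\theta)$ be the final level of $p(\cdot+\theta)-x$. Take any solution $y=\lim x(\cdot+\sigma_j)$ in $\omega(x)\setminus\Gamma$, where $\sigma_j\to\infty$ and $\sigma_j\to\sigma$ modulo $T$. Put $w_\theta=p(\cdot+\sigma+\theta)-y$. By (L1), $V^-(w_\theta)\le\ell(\theta)\le V^+(w_\theta)$ at all times. Since $p$ oscillates at both ends, Lemmas 2 and 3 give $s<0<t$ with

$$V^+(w_\theta(0))\le V^-(w_\theta(s))\le\ell(\theta)\le V^+(w_\theta(t))\le V^-(w_\theta(0)).$$

So $w_\theta(0)$ is regular of level $\ell(\theta)$ for every $\theta$. It follows that $\pi y(0)\notin\pi\Gamma$, and that $\ell$ is locally constant, hence constant. Now (L2) finishes Step 1. The same conclusions hold for every other periodic orbit in $\omega(x)$.

*Step 2: (S1) and (S2).* By Lemma 4, a collar of $\pi\Gamma$ has $C^1$ coordinates

$$\Psi(\theta,r)=\pi p(\theta)+r\nu(\theta),$$

where $\nu$ is a $C^1$, $T$-periodic field transverse to $\pi\dot p$. Along solutions, $\dot\theta$ is a continuous function of the state and equals $1$ on $\Gamma$. So for all small $\delta$, we have $3/4\le\dot\theta\le5/4$ on $\{d\le\delta\}$. Moreover, for small $\delta$, any solution remaining in this set stays uniformly close to $p(\theta(t))$, and so oscillates at $+\infty$.

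By Step 1, $\pi x$ eventually stays on one side of the Jordan curve $\pi\Gamma$. Choose the sign of $\nu$ so that this is the side $r>0$. This gives (S1), and clearly $r(t_j)\to0$. Within time $2T$ of the endpoints of the visits, $d(x(t))$ is bounded below. So these points accumulate only in $\omega(x)\setminus\Gamma$, where $r\ne0$ by Step 1. This gives (S2).

*Step 3: for some small $\delta$, there is an entering solution that is not $T$-periodic.* Otherwise, each small $\delta$ gives a $T$-periodic orbit $\Gamma_\delta\subset\omega(x)\setminus\Gamma$ within distance $\delta$ of $\Gamma$. In time $T$ its angle advances by a multiple of $T$ lying in $[3T/4,5T/4]$, hence by $T$. So $\pi\Gamma_\delta$ is a graph $r=R_\delta(\theta)>0$ over $\mathbb R/T\mathbb Z$.

For small enough $\delta'$ we have $0<R_{\delta'}<R_\delta$. Then $\pi\Gamma_{\delta'}$ separates $\pi\Gamma$ from $\pi\Gamma_\delta$. Since $\pi x$ accumulates on both, it meets $\pi\Gamma_{\delta'}$ at arbitrarily large times. This contradicts Step 1 for $\Gamma_{\delta'}$.

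*Step 4: (S3).* Each $z_\tau$, $\tau>0$, has a final level by Lemma 3. Fix $\tau_0\in[T/2,3T/2]$. There is a solution $y$ in $\omega(x)$ that oscillates at $+\infty$ and satisfies $y\ne y(\cdot+\tau_0)$: take $p$ if $\tau_0\ne T$, and use Step 3 if $\tau_0=T$.

By Lemma 3, $y(t)-y(t+\tau_0)$ is regular for some $t$. Then $y(t)-y(t+\tau)$ is regular of the same level for all $\tau$ near $\tau_0$. By (L1), this is the final level of $z_\tau$. So the final level is locally constant in $\tau$, and (S3) holds. This contradicts Lemma 5. ∎

*Proof of Theorem C.* Suppose $\omega(x)$ is not a periodic orbit. By Lemma 6 it contains none, and by Lemma 4 all its recurrent points are equilibria. By Poincaré recurrence, every invariant probability measure on $\omega(x)$ is carried by $S$. Every weak limit point of $t^{-1}\int_0^t\delta_{x(s)}\,ds$ as $t\to\infty$ is such a measure. Hence $S\ne\emptyset$ and (1) holds. ∎

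## 5. Estimates at an equilibrium

For a matrix $A$, let $\mu_1\ge\dots\ge\mu_n$ be the real parts of its eigenvalues, and put $\Lambda_j=\mu_1+\dots+\mu_j$.

**Lemma 7.** *Let $\dot z=M(t)z$ and $\dot z=Az$ be admissible, with $\int_0^t\|M-A\|=o(t)$. The matrix $A$ may be reducible.*

*(i) Let $2\le k\le n$ be even. If a nonzero solution of $\dot z=M(t)z$ has $V^+(z)<k$ at some time, then $\liminf_{t\to\infty}t^{-1}\log|z(t)|\ge\mu_k$.*

*(ii) If $A$ is hyperbolic with an even number $m$ of unstable eigenvalues, then every solution bounded for $t\ge0$ tends to $0$.*

*Proof.* The largest real part of an eigenvalue of $A^{[j]}$ is $\Lambda_j$. For each $\varepsilon>0$, variation of constants and Gronwall's inequality give

$$\log\|\Phi(t,s)^{(j)}\|\le(\Lambda_j+\varepsilon)(t-s)+C_\varepsilon\Big(1+\int_s^t\|M-A\|\Big).$$

Thus, uniformly for $0\le s\le t$,

$$\|\Phi(t,s)^{(j)}\|\le e^{\Lambda_j(t-s)+o(t)}.\tag{7}$$

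Let $k$ be even, let $U$ be a positive $k$-plane, and put $U(t)=\Phi(t,0)U$. The vector $W(t)$ of maximal minors of a transported basis is positive and solves $\dot W=M^{[k]}W$.

By Perron–Frobenius theory, some diagonal block in the Frobenius normal form of $A^{[k]}$ has a positive left eigenvector $\zeta$ with eigenvalue $\Lambda_k$. Let $h=\sum\zeta_JW_J$, summed over that block. The components of $W$ outside the block contribute nonnegatively to $\dot h$, and those inside are $O(h)$. Therefore

$$\dot h\ge(\Lambda_k-C\|M-A\|)\,h.$$

With (7), this gives $|W(t)|=e^{\Lambda_kt+o(t)}$.

The singular values of $\Phi(t,s)|_{U(s)}$ have product $|W(t)|/|W(s)|$. The product of the largest $k-1$ is bounded by (7). Hence

$$|\Phi(t,s)u|\ge e^{\mu_k(t-s)-o(t)}|u|\qquad(u\in U(s),\ 0\le s\le t).\tag{8}$$

After a time shift, (8) and Lemma 1(i) prove (i).

In (ii), the case $m=0$ follows from (7), and the case $m=n$ from (i). Otherwise take $k=m$, and let $z$ be bounded. By (7),

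$$\operatorname{dist}(z(s),U(s))=\frac{|W(s)\wedge z(s)|}{|W(s)|}\le e^{\mu_{m+1}s+o(s)}.$$

Write $z(s)=u+u'$ with $u\in U(s)$ and $u'\perp U(s)$, so that $u'$ is exponentially small. Fix $\kappa>0$ with $\kappa\sup\|M\|<|\mu_{m+1}|$, and put $t=(1+\kappa)s$. Then $\Phi(t,s)u'\to0$, so $\Phi(t,s)u=z(t)-\Phi(t,s)u'$ is bounded. By (8), $|u|\le e^{-\mu_m\kappa s+o(s)}$. Thus $z(s)\to0$. ∎

Now let $A$ be admissible and **irreducible**, and let $0<k<n$ be even. By the proof of Lemma 2, $e^A$ maps the nonzero vectors of the closed cone $\{s^-<k\}\cup\{0\}$ into its interior $\{s^+<k\}$. The largest subspaces in this cone have dimension $k$.

In this situation the theorem of Fusco and Oliva [FO] (Theorem 1 in [KGM]) states the following. There is a gap $\mu_k>\mu_{k+1}$. The spectral subspace $F_k$ of the first $k$ eigenvalues and the complementary spectral subspace $G_k$ satisfy

$$V^+<k\ \text{ on }F_k\setminus\{0\},\qquad V^->k\ \text{ on }G_k\setminus\{0\}.\tag{9}$$

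If $w\notin G_k$, the direction of $e^{At}w$ approaches $F_k$ as $t\to+\infty$. If $w\notin F_k$, it approaches $G_k$ as $t\to-\infty$. Consequently,

$$\begin{aligned}V^+(e^{At}w)>k\ \text{ for all }t\ge0&\ \Longrightarrow\ w\in G_k,\\ V^-(e^{At}w)<k\ \text{ for all }t\le0&\ \Longrightarrow\ w\in F_k.\end{aligned}\tag{10}$$

We set $G_0=\mathbb R^n$, and $F_n=\mathbb R^n$ when $n$ is even.

**Lemma 8.** *Let $f$ be $C^1$ near an equilibrium $e$, with $A=Df(e)$ irreducible. Let $0<k<n$ be even, with $\mu_{k+1}<0$. For every large $L$ there is $\delta>0$ with the following property. If $x\ne y$ are solutions within $\delta$ of $e$ at time $t$, and $V^+(x-y)>k$ on $[t,\infty)$, then*

$$|x(t+L)-y(t+L)|\le\tfrac12|x(t)-y(t)|.$$

*In particular, if $e\in\omega(x)$ and $x-e$ has final level greater than $k$, then $x(t)\to e$.*

*Proof.* Take $L$ with $\|e^{AL}|_{G_k}\|<1/2$. If no $\delta$ works, take counterexamples at time $0$ with $\delta\to0$. Along a subsequence, their normalized differences converge to $e^{At}w$, where $|w|=1$ and $|e^{AL}w|\ge1/2$. Upper semicontinuity and (10) give $w\in G_k$, a contradiction. For the last assertion, iterate the estimate with $y=e$. ∎

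## 6. Proof of Theorem A

Translate $e$ to $0$. By Theorem C, every solution starting in $N$ has $0\in\omega(x)$ and $\int_0^t|x|=o(t)$.

Let $x\ne y$ be two such solutions. At times when both are in a small ball about $0$, use the matrix $M=\int_0^1Df(y+s(x-y))\,ds$. At other times use (6). Then $x-y$ solves an admissible system with $\int_0^t\|M-A\|=o(t)$, so Lemma 7 applies to it. If $A$ is irreducible, this system is connected at $+\infty$, so $x-y$ has a final level. These remarks apply in particular to $y=0$, and to $y=x(\cdot+\tau)$ with $\tau>0$.

**The index.** Let $\nu$ be an outer normal to a supporting hyperplane at $\xi\in\partial X$. Then $\nu\cdot f(\xi)\le0<\nu\cdot\xi$, and $f(\xi)\ne0$. So the linear homotopy from $-f$ to the identity has no zero on $\partial X$. Hence

$$\operatorname{ind}(-f,0)=1.\tag{11}$$

If $A$ is nonsingular, it follows that $\det(-A)>0$ and $m$ is even.

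### Proof of (c)

If $A$ is reducible, its irreducible diagonal blocks correspond to proper arcs of the ring. They are tridiagonal with nonnegative products of opposite entries, so their spectra are real. The following three cases therefore cover (c). Let $x$ start in $N$, and suppose that $\omega(x)\ne\{0\}$.

**Case 1: $A$ is hyperbolic.** Then $m$ is even, and Lemma 7(ii) gives $x(t)\to0$, a contradiction.

**Case 2: $A$ has eigenvalues $\pm i\beta$, $\beta>0$.** Then $A$ is irreducible. The gaps at even indices show that $m$ is even and that no other eigenvalue lies on the imaginary axis. The invariant plane of this pair is $P=G_m\cap F_{m+2}$. By (9), its nonzero vectors are regular of level $m+1$. The final level of $x$ is also $m+1$: a smaller level contradicts boundedness by Lemma 7(i), and a larger one gives $x\to0$ by Lemma 8.

Suppose $t_j\to\infty$, $x(t_j)\to0$ and $x(t_j)/|x(t_j)|\to w$. Then

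$$x(t_j+t)/|x(t_j)|\to e^{At}w\quad\text{for every }t\in\mathbb R.\tag{12}$$

By (L1) and (10), $w\in P$. Thus the direction of $x(t)$ is arbitrarily close to $P$ whenever $t$ is large enough and $|x(t)|$ is small enough.

By (2), $\pi|_P$ is an isomorphism. Fix $w_0\in P\setminus\{0\}$. Use the polar coordinates $\Psi(\theta,r)=r\,\pi e^{A\theta}w_0$, and let $T$ be the minimal period of $e^{At}w_0$. The linear flow on $P$ has $\dot\theta=1$, and $f(x)=Ax+o(|x|)$. So on late visits to a small ball about $0$, $\dot\theta$ is close to $1$ and $r$ is comparable to $|x|$. Hence (S1) and (S2) hold.

Let $\tau\in[T/2,3T/2]\setminus\{T\}$. By (12), $z_\tau(t_j)/|x(t_j)|$ tends to $w-e^{A\tau}w\in P\setminus\{0\}$. So $z_\tau$ has final level $m+1$.

The final level of $z_T$ cannot be smaller. Otherwise $V^+(z_\tau(t))<m+1$ at some time for all $\tau$ near $T$, contradicting Lemma 2(i).

Suppose it is larger. Apply Lemma 8 with $k=m+2$ to the pair $x,\ x(\cdot+T)$, taking $L$ to be a multiple of $T$. Gronwall's inequality gives

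$$|z_T(t)|\le C|x(t)|,\qquad |x(t+L)-x(t)|\le C|z_T(t)|.$$

If $\varepsilon=|x(t_j)|$ is small enough, induction on $i\ge0$ yields

$$|z_T(t_j+iL)|\le2^{-i}C\varepsilon,\qquad |x(t_j+iL)|\le(1+2C^2)\varepsilon.$$

Letting $j\to\infty$ gives $\omega(x)=\{0\}$, which was excluded. So (S3) holds, contradicting Lemma 5.

**Case 3: $A$ is irreducible and $0$ is a simple eigenvalue.** By the gaps, no other eigenvalue lies on the imaginary axis. Use coordinates $(u,w)\in\ker A\oplus\operatorname{ran}A$, with $u\in\mathbb R$, and write $f=(g,h)$. Then $Dg(0)=0$, and $B=D_wh(0)$ is hyperbolic.

Solve $h=0$ locally as $w=\psi(u)$, and put $\chi(u)=g(u,\psi(u))$. Since the equilibrium is isolated, $\chi(u)\ne0$ for small $u\ne0$. The linear homotopies from $(g,h)$ to $(\chi,h)$, and then to $(\chi,Bw)$, have no other zero near the origin. So (11) gives $(-1)^m\operatorname{ind}(-\chi,0)=1$. That is, for small $u\neq0$,

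$$u\chi(u)>0\ \text{ if $m$ is odd},\qquad u\chi(u)<0\ \text{ if $m$ is even}.$$

*Claim. If $u\chi(u)>0$ for small $u\ne0$, then every solution $y$ that stays in a sufficiently small ball about $0$ for $t\ge0$ tends to $0$ exponentially.*

Let $y$ be nonconstant. Then $v=\dot y$ is a bounded nonzero solution of $\dot v=Df(y)v$. Let $\alpha_+,\alpha_0,\alpha_-$ be the norms of its unstable, central and stable components, and let $\alpha$ be their maximum. In adapted norms, a.e.,

$$\dot\alpha_+\ge c\alpha_+-\varepsilon\alpha,\qquad|\dot\alpha_0|\le\varepsilon\alpha,\qquad\dot\alpha_-\le-c\alpha_-+\varepsilon\alpha.$$

Here $c>0$ is fixed, and $\varepsilon\to0$ with the radius of the ball.

The region $\alpha_+=\alpha$ is forward invariant and forces exponential growth, so it is never entered. The condition $\alpha_0\ge\alpha_-$ is then also forward invariant. If it ever holds, then from that time on $\dot u\ne0$ and $|\dot w|\le C|\dot u|$. Since $|w-\psi(u)|\le C|h(u,w)|=C|\dot w|$ and $Dg$ is small, we obtain $|\dot u-\chi(u)|\le|\dot u|/2$. Thus $u\neq0$, and $|u|$ increases at a rate of at least $\frac23|\chi(u)|$. So $y$ leaves the ball, a contradiction.

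Therefore $\alpha=\alpha_-$ at all times, and $v$ decays exponentially. So $y$ converges exponentially to an equilibrium, which must be $0$. This proves the claim.

By the strong stable manifold theorem, the direction of such a nonconstant $y$ approaches the stable subspace of $A$.

Suppose $m$ is odd. Apply this to an entering solution $y$ for $\Gamma=\{0\}$. The stable subspace is then nonzero and equals $G_{m+1}$. By (9), $V^-(y(t))>m+1$ for some $t$. By (L1), the final level of $x$ exceeds $m+1$. Lemma 8 gives $x\to0$, a contradiction.

Suppose $m$ is even. The proof of the claim does not use (H), so it applies to $-f$. Hence a leaving solution $y$ tends to $0$ along the unstable subspace $F_m$ as $t\to-\infty$. Thus $m\ge2$ and $V^+(y(t))<m$ for some $t$. By (L1), the final level of $x$ is less than $m$. By Lemma 7(i), $x$ is unbounded, a contradiction. ∎

### Proof of (a)

We may assume $k\ge2$. Let $x\ne y$ start in $N$, and suppose $s^+(x(0)-y(0))<k$. By Lemma 7(i), $x-y$ has lower exponential growth rate at least $\mu_k$. If $k\le m$, this contradicts boundedness.

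Otherwise $A$ is irreducible, $m$ is odd and $k=m+1$. By (11), $A$ is singular. So $k\le n$, $\mu_k=0$, and the zero eigenvalue is simple by the gap at $k$. By Case 3 and its claim, both $x$ and $y$ tend to $0$ exponentially. This contradicts the growth bound $\mu_k=0$.

Finally, let $A$ be irreducible and suppose $s^-(x(0)-y(0))<k$. Then the final level of $x-y$ is less than $k$, so $s^+(x(t)-y(t))<k$ for large $t$. Since $N$ is forward invariant, this contradicts what was just proved. ∎

### Proof of (b)

The case $k=0$ is trivial. Otherwise fix a positive $k$-plane $U$, for example the range of the Vandermonde matrix $(i^{j-1})_{i\le n,\,j\le k}$. Its unit sphere is a compact subset of the open cone $\{s^+<k\}$. So there is $C=C(n,k)$ such that

$$s^+(z)\ge k\ \Longrightarrow\ |z_U|\le C|z_{U^\perp}|.$$

By (a), $N$ is the graph of a $C$-Lipschitz map from a subset of $U^\perp$ to $U$. Kirszbraun's theorem extends this map to $U^\perp$. ∎

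### Proof of (d)

Fix an even $j$ with $2\le j\le k$. Let $\Sigma\subset X$ be a small sphere about $0$ in a positive $j$-plane. Then $V^+(\varphi_t\xi)<j$ for all $\xi\in\Sigma$ and $t\ge0$. So the first $j$ coordinates of $\varphi_t\xi$ do not all vanish. Normalizing them gives a homotopy $H_t:\Sigma\to S^{j-1}$. Since $H_0$ is a homeomorphism, every $H_t$ has degree $\pm1$.

We claim that some $\xi\in\Sigma$ has $V^+(\varphi_t\xi)=j-1$ for all $t\ge0$. This is clear for $j=2$. If it fails for $j\ge4$, then compactness and Lemma 2(i) give one time $t$ with $V^+<j-2$ on all of $\varphi_t\Sigma$. The first $j-2$ coordinates then never vanish together on this set. So $H_t$ omits $(0,\dots,0,1)$ and has degree zero, a contradiction.

By (a), applied to $\xi$ and $0$, the solution through $\xi$ converges to a periodic orbit $\Gamma_j$. It therefore oscillates at $+\infty$, and by Lemma 3 it has final level $j-1$. Lemma 3 and periodicity also show that every point of $\Gamma_j$ is regular. By (L1), the level of these points is $j-1$. Hence $\Gamma_2,\Gamma_4,\dots,\Gamma_k$ are distinct. ∎

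## 7. Proof of Theorem B

Let $\mathcal C=\{z\ne0:V^-(z)<k\}$. Differences of solutions that enter $\mathcal C$ stay there, and $\mathcal C\cup\{0\}$ is closed.

*Expansion.* For $e\in E$, (9) and $\mu_k>0$ give an integer $L_e$ with $|\exp(L_eDf(e))z|\ge4|z|$ on $\mathcal C$. (For $k=n$ this is immediate.) The same holds with the constant $3$ at nearby equilibria, and, by invariance of $\mathcal C$, for all multiples of $L_e$. Compactness of $E$ now gives $L,\delta>0$ such that $z=x-y$ satisfies

$$|z(t+L)|\ge2|z(t)|\tag{13}$$

whenever $z(t)\in\mathcal C$ and $x(t),y(t)$ are within $\delta$ of the same point of $E$. In all cases $|z(t+s)|\ge c|z(t)|$ for $0\le s\le L$, with a fixed $c>0$. Taking $y=e$, these two inequalities give the repulsion property used in [KGM]:

$$x(t)-e\in\mathcal C\ \text{ for some }t\ \Longrightarrow\ e\notin\omega(x).\tag{14}$$

*Pairs of equilibria.* Let $\mathcal P=\{(e,e')\in E^2:e-e'\in\mathcal C\}$. By (13), these pairs satisfy $|e-e'|>\delta$, so $\mathcal P$ is compact.

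For $x=e$ and $y=e'$, monotonicity shows that the graph of (6) contains the graph of $Df(e)$. By Lemma 2, the constant solution $e-e'$ is regular, so it lies in $\operatorname{int}\mathcal C$. Hence there is $\eta>0$ such that $e-q\in\operatorname{int}\mathcal C$ whenever $(e,e')\in\mathcal P$ and $|q-e'|\le\eta$.

Cover $E$ by finitely many sets of diameter at most $\eta$. Classify the points $\xi\in N$ according to which of these sets meet $S(\xi)=\omega(\xi)\cap E$. There are finitely many classes. By the proof of A(b), it suffices to show that no two points of one class differ by a vector in $\mathcal C$.

Suppose $\xi,\xi'$ are such points, with solutions $x,y$. No pair $(e,e')\in S(\xi)\times S(\xi')$ belongs to $\mathcal P$. Otherwise $S(\xi)$ would contain a point $q$ within $\eta$ of $e'$. Then $x(t)-e\in\mathcal C$ when $x(t)$ is near $q$, contradicting (14).

Since $x(t)-y(t)\in\mathcal C$ for all $t\ge0$, compactness now gives the following. Whenever $x(t)$ and $y(t)$ are close enough to $S(\xi)$ and $S(\xi')$ respectively, both lie within $\delta$ of one equilibrium. By Theorem C, this happens on a set of times of density one. So (13) gives

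$$\int_0^t\log\frac{|z(s+L)|}{|z(s)|}\,ds\longrightarrow+\infty.$$

But this integral equals $\int_t^{t+L}\log|z|-\int_0^L\log|z|$, which is bounded above. This contradiction proves the theorem. ∎

## 8. Comparison and examples

**The class of [KGM].** Strong 2-cooperativity requires that $s^-(z)\le1$ imply $s^+(e^Az)\le1$ for $z\ne0$. Suppose $A$ were reducible, and let $J$ be a nonempty proper set of indices with no entering edge. Then $e^A$ preserves the subspace of vectors vanishing on $J$.

If $|J|\ge2$, take $z$ to be a coordinate vector outside $J$. If $|J|=1$, take a nonzero combination of two such vectors that makes one further entry of $e^Az$ vanish. In both cases $s^-(z)\le1$, while $e^Az$ has two zero entries and so $s^+(e^Az)\ge2$. Hence $A$ is irreducible in their setting.

**The RNA oscillator.** For the four-dimensional model in [KGM, §5.2], in their notation and with $b=\gamma_1(x_2^{tot}-x_2)$,

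$$\det(-Df)=(\delta_1\beta_2+\delta_1\gamma_2x_1+\beta_2\gamma_2x_4)(\beta_1\delta_2+\beta_1b+\delta_2\gamma_1x_3)+\kappa_1\kappa_2\gamma_2bx_4>0.$$

By Theorem A, every solution in their invariant box converges to the equilibrium or to a periodic orbit. If there is an unstable eigenvalue, the second alternative holds outside a Lipschitz graph of dimension at most two.

**A system with dead zones.** Let $h(u)=|u+1|-|u-1|-u$. Let $g$ be odd, equal to $0$ on $[0,\frac12]$ and to $2$ on $[1,\infty)$, and affine in between. Consider

$$\dot x_1=h(x_1)-g(x_n),\qquad\dot x_2=h(x_2)+g(x_1),\qquad\dot x_i=-x_i+g(x_{i-1})\quad(3\le i\le n).$$

This system satisfies (H), and $[-4,4]^n$ is forward invariant. The origin is its only equilibrium. Indeed, by oddness we may assume $x_2\ge0$ at an equilibrium, and then $x_n\ge0$.

* If $x_2\ge1$, then $x_n=2$, $x_1=-4$ and $x_2=-4$, a contradiction.
* If $0<x_2<1$, then $-1<x_1<0$ and $g(x_n)=h(x_1)<0$, a contradiction.
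* If $x_2=0$, then $x_3=\dots=x_n=0$ and $h(x_1)=g(x_1)=0$, so $x=0$.

Here $A=\operatorname{diag}(1,1,-1,\dots,-1)$, and all couplings vanish near the equilibrium. Theorem A still gives convergence to periodic orbits outside a Lipschitz graph of dimension $n-2$.

The solution $(0,0,\frac12e^{-t},0,\dots,0)$ has $s^-=0$ and tends to the origin. So $s^+$ cannot be replaced by $s^-$ in A(a) when $A$ is reducible.
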